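# The Bergman–Shelah theorem for analytic subgroups of the infinite symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman and Shelah proved that, up to adjoining finitely many permutations, the closed subgroups of the symmetric group $S$ on a countably infinite set fall into four classes $1\prec Q\prec P\prec S$. We determine the position of every analytic subgroup relative to these classes. In particular, we characterize the analytic subgroups over which $S$ is finitely generated. It follows that the four-class theorem holds for all continuous actions of Polish groups and for all groups of bounded displacement, and that the relative rank of $S$ over an analytic subgroup is $0$, $1$, $\mathfrak d$ or $\mathfrak c$. In contrast, the $\sigma$-compact subgroups occupy continuum many classes. These results answer questions of Bergman and Shelah.

## 1. Introduction

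Let $\Omega$ be a countably infinite set and let $S=\operatorname{Sym}(\Omega)$, with the topology of pointwise convergence. Permutations act on the right. For $X,Y\subseteq S$ write $X\preccurlyeq Y$ if $X\subseteq\langle Y\cup F\rangle$ for some countable $F\subseteq S$. By a theorem of Galvin, it is equivalent to require $F$ finite. Write $\approx$ and $\prec$ for the associated equivalence and strict order.

For a family $A$ of disjoint nonempty finite subsets of $\Omega$, let $S_{(A)}$ be the group of permutations that preserve each member of $A$ and fix all other points. Let $Q=S_{(A)}$ for a partition $A$ into pairs. Let $P=S_{(A)}$ for a partition $A$ with one block of each positive finite size.

### Previous results

Bergman and Shelah [BS] proved that $1\prec Q\prec P\prec S$ and that every **closed** subgroup is equivalent to one of these four groups. Its class is determined by the orbits of its pointwise stabilizers of finite sets. Mitchell, Morayne and Péresse [MMP] deduced that for closed $G$ the relative rank
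$$\operatorname{rank}(S:G)=\min\{|F|:\langle G\cup F\rangle=S\}$$
is $0$, $1$, the dominating number $\mathfrak d$, or the continuum $\mathfrak c$. Analogues for transformation monoids are studied in [M, MMMP].

For non-closed groups, [BS] gives some sufficient conditions and examples. Question 18 of [BS] asks whether the four classes contain all groups of bounded displacement, and more generally all $\sigma$-compact, $F_\sigma$, Borel or analytic subgroups. To my knowledge this question has remained open, and [BS, MMP] are the best previous classification results; see [H, §2.4.1] for a recent account.

### New results

A nonempty subset of $S$ is *analytic* if it is a continuous image of $\omega^\omega$. Every Borel subgroup is analytic. Orbits of stabilizers do not distinguish a group from its closure, so we need different invariants.

**Definition.** Let $X\subseteq S$.

* $X$ is *bounded* if $\alpha X$ is finite for all $\alpha\in\Omega$. It is *uniformly bounded* if $\sup_\alpha|\alpha X|<\infty$.
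* A set $E\subseteq\Omega$ *escapes* under $X$ if for all finite $\Gamma\subseteq E$ and finite $\Delta\subseteq\Omega$ there is $g\in X$ with $\Gamma g\cap\Delta=\varnothing$. The set $X$ is *nearly bounded* if no infinite set escapes under it.
* The prefix "$\sigma$-" means "a countable union of such sets".
* Two permutations have the same *germ* on $\Sigma\subseteq\Omega$ if they agree at all but finitely many points of $\Sigma$. The set $X$ is *tame* if every infinite subset of $\Omega$ has an infinite subset on which $X$ has only countably many germs.
* $S$ acts on the set $\beta\Omega$ of ultrafilters on $\Omega$. The set $X$ is *$\beta$-countable* if $\mathcal UX$ is countable for all $\mathcal U\in\beta\Omega$.

**Theorem A.** *Let $G$ be an analytic subgroup of $S$.*

1. *$Q\preccurlyeq G$ if and only if $G$ is not tame.*
2. *$P\preccurlyeq G$ if and only if $G$ has an uncountable orbit on $\beta\Omega$.*
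3. *$G\approx S$ if and only if $G$ has an uncountable orbit on $\beta\Omega$ and is not $\sigma$-nearly bounded.*
4. *$G\preccurlyeq P$ if and only if $G$ is $\sigma$-bounded.*
5. *$G\preccurlyeq Q$ if and only if $G$ is $\sigma$-uniformly bounded.*

*Parts (4) and (5), and the "only if" directions of (1)–(3), hold for all subgroups.*

Since $G\preccurlyeq1$ just means that $G$ is countable, Theorem A decides every comparison between an analytic subgroup and a closed subgroup.

**Theorem B.** (a) *Let $\pi:\mathbb G\to S$ be a continuous homomorphism from a Polish group, let $G=\pi(\mathbb G)$, and let $V$ range over the identity neighbourhoods of $\mathbb G$. Then:*

* (i) *$G\approx S$ if no $\pi(V)$ is bounded;*
* (ii) *$G\approx P$ if some $\pi(V)$ is bounded but none is uniformly bounded;*
* (iii) *$G\approx Q$ if some $\pi(V)$ is uniformly bounded but none equals $\{1\}$;*
* (iv) *$G\approx1$ if some $\pi(V)$ equals $\{1\}$.*

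(b) *For every metric $d$ on $\Omega$, with the value $\infty$ allowed, the group*
$$\operatorname{FN}(\Omega,d)=\{g\in S:\textstyle\sup_\alpha d(\alpha,\alpha g)<\infty\}$$
*is equivalent to one of $1,Q,P,S$.*

The Bergman–Shelah theorem is the case of (a) in which $\pi$ is the inclusion of a closed subgroup.

**Theorem C.** *For a proper analytic subgroup $G<S$,*
$$\operatorname{rank}(S:G)=\begin{cases}\mathfrak c&\text{if $G$ is $\beta$-countable,}\\ \mathfrak d&\text{if $G$ is $\sigma$-nearly bounded and not $\beta$-countable,}\\ 1&\text{otherwise.}\end{cases}$$

Define the *position* of a subgroup $G$ to be the pair $(L,U)$, where $L$ is the largest and $U$ the smallest of $1,Q,P,S$ with $L\preccurlyeq G\preccurlyeq U$. There are ten conceivable positions.

**Theorem D.** (a) *All ten positions are realized by $F_\sigma$ subgroups.*

(b) *There are $\sigma$-compact abelian subgroups $G_A\prec Q$, for $A\subseteq\omega$, such that $G_A\preccurlyeq G_B$ if and only if $A\setminus B$ is finite.*

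Thus Question 18 of [BS] has a positive answer for $\operatorname{FN}(\Omega,d)$ and a negative answer for the other four families. That question also asks for a description of any additional classes. We do not list them all, but Theorem D shows that each of these four families meets exactly $\mathfrak c$ classes, whose order contains $\mathcal P(\omega)/\mathrm{fin}$.

## 2. Preliminaries

We use the following published facts.

**(F1)** [G, Theorems 3.3 and 5.7] Every countable subset of $S$ lies in a two-generator subgroup. If $G\approx S$, then $S=\langle G,f\rangle$ for some $f\in S$.

**(F2)** [MN, Lemma 2.4] If $E\subseteq\Omega$ is infinite and every permutation of $E$ extends to an element of $H\le S$, then $H\approx S$.

**(F3)** [BS, §§6–7] For a family $A$ of disjoint finite sets, $S_{(A)}\preccurlyeq P$. If their sizes are bounded, then $S_{(A)}\preccurlyeq Q$.

**(F4)** [BS, §§6–7] Let $A$ be an infinite family of disjoint nonempty finite sets. Suppose every element of $S_{(A)}$ agrees on $\bigcup A$ with an element of $H\le S$. If the sizes of the members of $A$ are unbounded, then $P\preccurlyeq H$. If they all equal $2$, then $Q\preccurlyeq H$.

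**(F5)** [BS, Lemma 9 and its proof] Let $I_0,I_1,\dots$ be consecutive finite intervals partitioning $\omega$, and put $I_{-1}=\varnothing$. If $g\in\operatorname{Sym}(\omega)$ satisfies $I_ng\subseteq I_{n-1}\cup I_n\cup I_{n+1}$ for all $n$, then $g\in S_{(A)}S_{(B)}$, where $A=\{I_{2n}\cup I_{2n+1}\}_{n\ge0}$ and $B=\{I_{2n-1}\cup I_{2n}\}_{n\ge0}$. Every permutation of $\omega$ is a product of two *local* permutations, that is, permutations preserving $[0,a)$ for infinitely many $a$.

The identity counts as an involution. For a node $t\in\omega^{<\omega}$, let $[t]$ be the set of its extensions in $\omega^\omega$. For a tree $T$, let $[T]$ be its set of infinite branches. A *diagonalization* of a decreasing sequence of infinite sets is an infinite subset of the first that is contained in each of them up to a finite set.

Let $\Omega^+=\Omega\cup\{\infty\}$ be the one-point compactification. For $X\subseteq S$, let $X^+$ be the closure of $X$ in the compact metrizable space $(\Omega^+)^\Omega$. Each $p\in X^+$ is injective on $\operatorname{dom}p=\{\alpha:\alpha p\ne\infty\}$. By compactness, $E$ escapes under $X$ exactly when some $p\in X^+$ equals $\infty$ throughout $E$. Hence $X$ is nearly bounded exactly when every $p\in X^+$ has cofinite domain.

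**Lemma 1.** *A product of two nearly bounded sets is nearly bounded. Each of the properties*

*$\sigma$-uniformly bounded, $\sigma$-bounded, $\sigma$-nearly bounded, tame, $\beta$-countable*

*holds for singletons and is preserved by subsets, countable unions and products. Consequently, if a subgroup $G$ has one of these properties, so does every $H\preccurlyeq G$.*

*Proof.* Let $X,Y$ be nearly bounded, and let $r=\lim g_nh_n\in(XY)^+$ with $g_n\in X$, $h_n\in Y$. Pass to a subsequence along which $g_n\to p$ and $h_n\to q$. Then $\operatorname{dom}r$ contains $\{\alpha\in\operatorname{dom}p:\alpha p\in\operatorname{dom}q\}$. This set is cofinite because $p$ is injective on its domain.

The remaining closure assertions are immediate, except for tameness. For a countable union of tame sets, shrink a given infinite set once for each of them and diagonalize.

Now let $X,Y$ be tame and $\Sigma$ infinite. Shrink $\Sigma$ so that the germs of $X$ on it are represented by $g_0,g_1,\dots$. Choose infinite sets $\Sigma\supseteq\Sigma_0\supseteq\Sigma_1\supseteq\cdots$ such that $Y$ has countably many germs on $\Sigma_ng_n$, and let $\Sigma'$ be a diagonalization. If $g\in X$ has the germ of $g_n$ on $\Sigma$ and $h\in Y$, then the germ of $gh$ on $\Sigma'$ is determined by $n$ and the germ of $h$ on $\Sigma_ng_n$. So $XY$ is tame.

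The last assertion follows from $\langle G\cup F\rangle=\bigcup_n(G\cup F\cup F^{-1})^n$. ∎

**Lemma 2.** *$Q$ is $\beta$-countable but not tame. $P$ has an orbit of size $\mathfrak c$ on $\beta\Omega$. $S$ is not a union of fewer than $\mathfrak d$ nearly bounded sets.*

*Proof.* Let $q\in Q$ swap every pair. For any ultrafilter $\mathcal U$, each element of $Q$ agrees with $1$ or with $q$ on a member of $\mathcal U$. So $|\mathcal UQ|\le2$. On the other hand, $Q$ has $\mathfrak c$ germs on every infinite set.

For $P$, choose a point $\alpha_n$ in the block of size $2^n$, and label that block by binary strings of length $n$. For $x\in2^\omega$ choose $g_x\in P$ sending each $\alpha_n$ to $x|n$. The images of $\Sigma=\{\alpha_n:n\in\omega\}$ under the $g_x$ have pairwise finite intersections. So the $\mathcal Ug_x$ are distinct for any nonprincipal $\mathcal U\ni\Sigma$.

Finally take $\Omega=\omega$, and let $X$ be nearly bounded. Since $\{2n:n\ge m\}$ does not escape, there is $b_X(m)$ such that every $g\in X$ satisfies $(2n)g\le b_X(m)$ for some $n\ge m$. Given an increasing $f\in\omega^\omega$, choose $g\in S$ with $(2n)g>f(n)$ for all $n$. If $g\in X$, then $b_X>f$ pointwise. Thus any cover of $S$ by nearly bounded sets $X$ gives a dominating family of functions $b_X$. ∎

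Since $Q$ is uniformly bounded and $P$ is bounded, Lemmas 1 and 2 prove **all the "only if" directions of Theorem A**, for arbitrary subgroups.

**Lemma 3.** *Let $Z$ be a nonempty Polish space and $\pi:Z\to S$ continuous. If $\pi(Z)$ is $\sigma$-bounded, then $\pi(V)$ is bounded for some nonempty open $V$. The same holds for "uniformly bounded" and "nearly bounded".*

*Proof.* Each of the three properties depends only on restrictions to finite sets, so it passes to the closure in $S$. Apply the Baire category theorem in $Z$. ∎

## 3. Proof of Theorem A(4) and A(5)

If a group $G$ equals $\bigcup_nX_n$, then $G=\bigcup_{n,m}(X_n\cap X_m^{-1})$. So the following proposition suffices.

**Proposition 4.** *If $X\cup X^{-1}$ is bounded, then $X\preccurlyeq P$. If it is uniformly bounded, then $X\preccurlyeq Q$.*

*Proof.* For the first assertion take $\Omega=\omega$. Choose $0=a_0<a_1<\cdots$ with $[0,a_n)(X\cup X^{-1})\subseteq[0,a_{n+1})$. Then (F5) applies to every $g\in X$ with the same intervals $I_n=[a_n,a_{n+1})$, and (F3) gives $X\preccurlyeq P$.

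For the second assertion, let $\mathcal G$ be any graph of bounded degree on $\Omega$. Let $\operatorname{Inv}(\mathcal G)$ be the set of involutions all of whose transpositions are edges. The edges of $\mathcal G$ split into finitely many matchings $A_1,\dots,A_k$, so
$$\operatorname{Inv}(\mathcal G)\subseteq S_{(A_1)}\cdots S_{(A_k)}\preccurlyeq Q.$$

Now let $\mathcal G$ have the edges $\{\alpha,\alpha g\}$ with $g\in X$ and $\alpha g\neq\alpha$. It has bounded degree. Choose an infinite, coinfinite set $\Lambda$ of vertices at pairwise distance at least $3$.

For $g\in X$, let $\tau_g\in\operatorname{Inv}(\mathcal G)$ be the product of the disjoint transpositions $(\alpha\ \ \alpha g)$, over those $\alpha\in\Lambda$ moved by $g$. Then $g\tau_g$ fixes $\Lambda$ pointwise. It restricts to a permutation $f$ of $\Omega_0=\Omega\setminus\Lambda$ that moves each point a distance at most $2$.

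Identify $\Omega$ with $\Omega_0\times\omega$ so that $\alpha\in\Omega_0$ becomes $(\alpha,0)$. Let $\mathcal G'$ join $(\alpha,i)$ to $(\beta,i+1)$ whenever $\alpha,\beta\in\Omega_0$ are at $\mathcal G$-distance at most $2$. This graph has bounded degree and does not depend on $g$.

For $\varepsilon\in\{0,1\}$, let $j_\varepsilon(f)\in\operatorname{Inv}(\mathcal G')$ swap $(\alpha,i)$ with $(\alpha f,i+1)$ for all $\alpha$ and all $i\equiv\varepsilon\pmod 2$. Listing the actions on the successive copies of $\Omega_0$, as in the Eilenberg swindle, we have
$$j_0(f)j_0(1)=(f,f^{-1},f,f^{-1},\dots),\qquad j_1(f)j_1(1)=(1,f,f^{-1},f,\dots).$$
Their product is $(f,1,1,\dots)=g\tau_g$. Hence $X\subseteq\operatorname{Inv}(\mathcal G')^4\operatorname{Inv}(\mathcal G)\preccurlyeq Q$. ∎

## 4. Proof of Theorem A(2)

In §§4–6, $G$ is an analytic subgroup and $\pi:\omega^\omega\to G$ is a continuous surjection. The device of conjugating one auxiliary permutation $s$ by elements of $G$ comes from [BS].

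Suppose $\mathcal UG$ is uncountable. Then $\mathcal U$ is nonprincipal. Choose an uncountable $Y\subseteq\omega^\omega$ such that the $\mathcal U\pi(y)$, $y\in Y$, are distinct. After removing countably many points, we may assume that every nonempty set $Y\cap[t]$ is uncountable.

We construct disjoint sets $\Sigma_n\subseteq\Omega$ of size $n$, for $n\ge1$. For each $u\in\prod_{i=1}^n\operatorname{Sym}(\Sigma_i)$ we also construct a node $t_u$ and an injection $\varphi_u:\Sigma_n\to\Omega$. We start with $t_\varnothing=\varnothing$ and require:

* $t_u$ properly extends $t_{u|(n-1)}$, and $[t_u]$ meets $Y$;
* $\pi(z)|\Sigma_n=\varphi_u$ for all $z\in[t_u]$;
* the ranges of all the $\varphi_u$ are pairwise disjoint.

At stage $n$, choose $n!$ points of $Y\cap[t_v]$ for each $v$ of length $n-1$, with all the chosen points $y_1,\dots,y_N$ distinct. The distinct ultrafilters $\mathcal U\pi(y_i)$ contain pairwise disjoint sets $A_i$. The set $\bigcap_iA_i\pi(y_i)^{-1}$ belongs to $\mathcal U$, so it is infinite. Choose an $n$-element subset $\Sigma_n$ of it that avoids the earlier $\Sigma_m$, and whose images under the $\pi(y_i)$ avoid the earlier ranges. These images are pairwise disjoint.

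Label the $n!$ points chosen for $v$ as $y_u$, where $u=v^\frown\sigma$ and $\sigma\in\operatorname{Sym}(\Sigma_n)$. Put $\varphi_u=\pi(y_u)|\Sigma_n$. By continuity, a sufficiently long initial segment of $y_u$ serves as $t_u$.

Let $s\in S$ act on the range of $\varphi_u$ as $\varphi_u^{-1}\sigma\varphi_u$, where $\sigma$ is the last entry of $u$, and fix all other points. Given $(\sigma_n)\in\prod_n\operatorname{Sym}(\Sigma_n)$, put $z=\bigcup_nt_{(\sigma_1,\dots,\sigma_n)}$. Then $\pi(z)s\pi(z)^{-1}$ acts as $\sigma_n$ on $\Sigma_n$ for every $n$. By (F4), $P\preccurlyeq\langle G,s\rangle\approx G$. ∎

## 5. Proof of Theorem A(3)

Suppose $G$ has an uncountable orbit on $\beta\Omega$ and is not $\sigma$-nearly bounded. By §4, $P\preccurlyeq G$.

**Step 1: escaping sets.** We first discard the small pieces of $G$, as in Kechris's dichotomy [K]. Let
$$T=\{t:\pi([t])\text{ is not }\sigma\text{-nearly bounded}\}.$$
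This is a tree containing $\varnothing$, and $\pi(\omega^\omega\setminus[T])$ is $\sigma$-nearly bounded. Hence for every $t\in T$ some infinite set $E_t$ escapes under $\pi([t]\cap[T])$.

Subsets of escaping sets escape, and countably many infinite sets have pairwise disjoint infinite subsets. So we may assume that the $E_t$ are pairwise disjoint, and disjoint from one further infinite set $E_*$. Enumerate them without repetition:
$$E_t=\{e_t(l):l\in\omega\}\qquad(t\in T\cup\{*\}).$$

**Step 2: the auxiliary permutation.** List in order type $\omega$ all pairs $(t,\sigma)$ with $t\in T$ and $\sigma\in\operatorname{Sym}(n)$ for some $n\ge1$. Here $n=\{0,\dots,n-1\}$.

When $(t,\sigma)$ is reached, use escape and continuity to choose a proper extension $t^\sigma\in T$ of $t$ with the following property. All $\pi(z)$ with $z\in[t^\sigma]$ have the same restriction $\varphi_{t,\sigma}$ to $\{e_t(l):l<n\}$, and its range avoids the finitely many ranges chosen earlier.

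Define $s\in S$ by $e_t(l)\varphi_{t,\sigma}s=e_t(l\sigma)\varphi_{t,\sigma}$, fixing all other points. We obtain:

> $(*)$ Suppose $u_0=\varnothing$ and $u_{k+1}=u_k^{\sigma_k}$, where $\sigma_k\in\operatorname{Sym}(n_k)$. Then some $h\in\langle G,s\rangle$ satisfies $e_{u_k}(l)h=e_{u_k}(l\sigma_k)$ for all $k$ and all $l<n_k$.

Indeed, take $h=\pi(z)s\pi(z)^{-1}$ with $z=\bigcup_ku_k$.

**Step 3: two compact groups.** Fix an injection $\rho:T\to\omega$ with $\rho(\varnothing)=0$. Let $P'=S_{(A)}$, where $A$ consists of the disjoint finite sets
$$\{e_*(l)\}\cup\{e_t(l):t\in T,\ \rho(t)\le l\}\qquad(l\in\omega).$$
Let $Q'=S_{(B)}$, where $B$ consists of the pairs $\{e_t(2l),e_t(2l+1)\}$ with $t\in T$, $l\in\omega$. Put $H=\langle G,s,P',Q'\rangle$. By (F3) and $P\preccurlyeq G$, we have $H\approx G$.

**Step 4: $H$ induces all permutations of $E_*$.** Every finite permutation is a product of two involutions. So by (F5), every permutation of $\omega$ is a product of four local involutions. It therefore suffices to realize a given local involution $f$ of $\omega$ on $E_*$.

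We use two branches of $T$ alternately. Put $a_0=0$ and $t_0=t_1=\varnothing$. Given $a_k,t_k,t_{k+1}$, choose $a_{k+1}>a_k$ such that $f$ preserves $[0,a_{k+1})$ and $a_{k+1}\ge\rho(t_{k+1})$. Let $f_k\in\operatorname{Sym}(a_{k+1})$ agree with $f$ on $I_k=[a_k,a_{k+1})$ and fix $[0,a_k)$ pointwise. Since $f_k$ is an involution, we can write
$$f_k=\sigma_k^{-1}c_k\sigma_k,\qquad c_k=(0\ 1)(2\ 3)\cdots(2r_k-2\ \ 2r_k-1),$$
with $r_k\ge0$ and $\sigma_k,c_k\in\operatorname{Sym}(a_{k+1})$. Put $t_{k+2}=t_k^{\sigma_k}$. This recursion ensures $\rho(t_k)\le a_k$ for all $k$.

Fix a parity, and let $k$ range over the indices of that parity. The nodes $t_k$ are distinct, and $(*)$ gives $h\in H$ acting as $\sigma_k$ on the first $a_{k+1}$ points of $E_{t_k}$. Let $c\in Q'$ act as $c_k$ on these points, for each such $k$, and fix everything else.

The conjugate $h^{-1}ch$ depends only on the restriction of $h$ to the support of $c$. So it acts as $f$ on each set $\{e_{t_k}(l):l\in I_k\}$ and fixes all other points of $\Omega$.

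Let $b$ be the product of the transpositions $(e_*(l)\ \ e_{t_k}(l))$, for these $k$ and $l\in I_k$. Since $\rho(t_k)\le a_k\le l$, we have $b\in P'$. Then $bh^{-1}chb\in H$ acts as $f$ on each $\{e_*(l):l\in I_k\}$ with $k$ of the chosen parity, and fixes everything else.

The product of the elements obtained for the two parities acts as $f$ on $E_*$. By (F2), $G\approx H\approx S$. ∎

## 6. Proof of Theorem A(1)

Suppose $G$ is not tame. Fix an infinite $\Sigma$ such that $G$ has uncountably many germs on every infinite subset of $\Sigma$. By §4 and $Q\preccurlyeq P$, we may assume that $G$ is $\beta$-countable.

Say that $g$ *splits* a set if it fixes infinitely many of its points and moves infinitely many.

**Step 1: every infinite $\Sigma'\subseteq\Sigma$ is split by an element of $G$.** Take a nonprincipal $\mathcal U\ni\Sigma'$. There are $g,h\in G$ with different germs on $\Sigma'$ and $\mathcal Ug=\mathcal Uh$. Then $f=gh^{-1}$ fixes $\mathcal U$ and moves infinitely many points of $\Sigma'$.

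By three-colouring its cycles, we can write the support of $f$ as a union of three sets $C$ with $Cf\cap C=\varnothing$. None of these belongs to $\mathcal U$. So the fixed-point set of $f$ belongs to $\mathcal U$, and $f$ splits $\Sigma'$.

**Step 2: stabilization.** This step follows the pattern of Rosenthal's $\ell^1$ dichotomy [R]. Go through the nodes $t\in\omega^{<\omega}$ in turn, starting with the set $\Sigma$. Whenever possible, replace the current set by an infinite subset that no element of $\pi([t])$ splits. Let $\Sigma^*$ be a diagonalization. For every $t$, either no element of $\pi([t])$ splits $\Sigma^*$, or every infinite subset of $\Sigma^*$ is split by an element of $\pi([t])$.

Let $T$ be the tree of nodes of the second kind. By Step 1, $\varnothing\in T$. If $\pi(z)$ splits a subset of $\Sigma^*$, then it splits $\Sigma^*$, so $z\in[T]$. It follows that:

> $(**)$ For each $t\in T$ and all but finitely many $\alpha\in\Sigma^*$, some element of $\pi([t]\cap[T])$ fixes $\alpha$ and some element of it moves $\alpha$.

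Otherwise there would be an infinite subset of $\Sigma^*$ whose points are all fixed by every element of $\pi([t]\cap[T])$, or all moved by every such element. No element of $\pi([t])$ could split that subset, contrary to $t\in T$.

**Step 3: independent choices.** Starting from $t_\varnothing=\varnothing$, use $(**)$ and continuity to choose distinct points $\alpha_n\in\Sigma^*$ and nodes $t_u\in T$, for $u\in2^{n+1}$, such that:

* $t_u$ properly extends $t_{u|n}$;
* $\alpha_n\pi(z)$ and $\alpha_n\pi(z)^{-1}$ are constant for $z\in[t_u]$, and $\alpha_n\pi(z)=\alpha_n$ exactly when $u(n)=0$;
* $\alpha_n$ differs from the finitely many constant values obtained at earlier stages.

Put $\Delta=\{\alpha_n:n\in\omega\}$, and $g_x=\pi(\bigcup_nt_{x|n})$ for $x\in2^\omega$. The third condition gives $\alpha_ng_x\ne\alpha_m$ whenever $m\ne n$. Thus $\alpha_ng_x=\alpha_n$ if $x(n)=0$, and $\alpha_ng_x\notin\Delta$ if $x(n)=1$.

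Let $s=\prod_n(\alpha_{2n}\ \alpha_{2n+1})$. If $x(2n)=x(2n+1)$ for all $n$, then $g_xsg_x^{-1}$ swaps the $n$th pair when $x(2n)=0$ and fixes both its points otherwise. By (F4), $Q\preccurlyeq G$. This completes the proof of Theorem A. ∎

## 7. Proofs of Theorems B and C

**Proof of Theorem B(a).** The group $G$ is analytic. We write $\alpha\gamma$ for $\alpha\pi(\gamma)$. Countably many translates of any identity neighbourhood cover $\mathbb G$. So $G$ is countable in case (iv). Likewise, Theorem A gives $G\preccurlyeq Q$ in case (iii) and $G\preccurlyeq P$ in case (ii).

For the lower bounds, assume that (iv) fails, and fix a complete compatible metric $\delta$ on $\mathbb G$. We choose points $\alpha_n$ and elements $\gamma_u$, $u\in2^{<\omega}$, starting with $\gamma_\varnothing=1$.

At stage $n$, take an identity neighbourhood $V$ that fixes $\alpha_0,\dots,\alpha_{n-1}$ and satisfies $\delta(v\gamma_u,\gamma_u)<2^{-n}$ for all $v\in V$ and $u\in2^n$. Choose $\alpha_n$ with $|\alpha_nV|\ge2$. Then choose $\gamma_{u0},\gamma_{u1}\in V\gamma_u$ with $\alpha_n\gamma_{u0}\ne\alpha_n\gamma_{u1}$. For $x\in2^\omega$ the limit $\gamma_x=\lim\gamma_{x|n}$ exists, and
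$$\alpha_n\gamma_x=\alpha_n\gamma_{x|(n+1)}.$$

Put $\Sigma=\{\alpha_n:n\in\omega\}$. Given an infinite $\Sigma'\subseteq\Sigma$ and countably many permutations, we can choose $x$ bit by bit so that $\pi(\gamma_x)$ differs from each of them at infinitely many points of $\Sigma'$. So $G$ is not tame, and $Q\preccurlyeq G$. This settles (iii).

In cases (i) and (ii), $|\alpha_nV|$ can be made as large as we wish. We can therefore make all the points $\alpha_n\gamma_u$, for $n\in\omega$ and $u\in2^{n+1}$, distinct. The sets $\Sigma\gamma_x$ then have pairwise finite intersections, so any nonprincipal $\mathcal U\ni\Sigma$ has an uncountable orbit. This settles (ii).

In case (i), it remains to show that $G$ is not $\sigma$-nearly bounded. By Lemma 3 and translation, it suffices to find an infinite escaping set for each identity neighbourhood $V_0$.

Choose identity neighbourhoods $V_n$ and points $\beta_n$, for $n\ge1$, such that $V_nV_n\subseteq V_{n-1}$, the set $V_n$ fixes $\beta_1,\dots,\beta_{n-1}$, and $\beta_nV_n$ is infinite. The $\beta_n$ are distinct. Given a finite $\Delta$, successively choose $v_i\in V_i$ with $\beta_iv_i\cdots v_1\notin\Delta$. Then $v_n\cdots v_1\in V_0$ sends all of $\beta_1,\dots,\beta_n$ outside $\Delta$. So $\{\beta_n:n\ge1\}$ escapes under $\pi(V_0)$, and Theorem A(3) applies. ∎

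**Proof of Theorem B(b).** Let $G=\operatorname{FN}(\Omega,d)$, and consider balls of finite radius. Lemma 17 of [BS] gives the following.

* If some ball is infinite, then $G\approx S$.
* If all balls are finite, but those of some fixed radius have unbounded size, then $P\preccurlyeq G$.
* If the balls of each fixed radius have bounded size, then $G$ is countable or $Q\preccurlyeq G$.

Now $G$ is the union of the sets $\{g:\sup_\alpha d(\alpha,\alpha g)<n\}$. These are bounded in the second case and uniformly bounded in the third. Theorem A(4) and A(5) give the matching upper bounds. ∎

**Proof of Theorem C.** Suppose $\langle G\cup F\rangle=S$, and put $\kappa=\max(|F|,\aleph_0)$. If $G$ is $\beta$-countable, every $S$-orbit on $\beta\Omega$ has size at most $\kappa$. Lemma 2 then gives $|F|=\mathfrak c$. If $G$ is $\sigma$-nearly bounded, then by Lemma 1, $S$ is a union of $\kappa$ nearly bounded sets. Lemma 2 then gives $|F|\ge\mathfrak d$.

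Now suppose $G$ is not $\beta$-countable, so that $P\preccurlyeq G$. Take $\Omega=\omega$. The group $S$ is a union of $\mathfrak d$ sets of the form
$$\{g:ng\le f(n)\text{ and }ng^{-1}\le f(n)\text{ for all }n\}.$$
Each of them is $\preccurlyeq G$ by Proposition 4. Hence $\operatorname{rank}(S:G)\le\mathfrak d$. If in addition $G$ is not $\sigma$-nearly bounded, the rank is $1$ by Theorem A(3) and (F1). ∎

## 8. Proof of Theorem D

The examples are supported on branches of trees. Almost disjoint families were used for a related purpose, for semigroups, in [MMMP].

**Lemma 5.** *Let $E_t\subseteq\Omega$, $t\in\omega^{<\omega}$, be disjoint, and let $Z\subseteq\omega^\omega$. For $x\in Z$, let $g_x\in S$ be supported on $\bigcup_nE_{x|n}$, with its restriction to $E_{x|n}$ depending only on $x|(n+1)$. Then $\{g_x:x\in Z\}$ is tame.*

*Proof.* Any infinite set has an infinite subset $\Sigma$ of one of three kinds: disjoint from all the $E_t$; contained in one $E_t$; or consisting of one point from each of infinitely many $E_t$. In the first two cases there are only countably many restrictions $g_x|\Sigma$. In the third, Ramsey's theorem lets us assume that the nodes involved form a chain or an antichain. Then at most one $g_x$ has a nontrivial germ on $\Sigma$. ∎

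### Part (a)

The groups $1,Q,P,S$ realize four positions. For the others let $\Omega=(\omega^{<\omega}\times\omega)\sqcup\Omega'$ with $\Omega'$ countably infinite. Let $Q'\approx Q$ and $P'\approx P$ be copies of $Q$ and $P$ supported on $\Omega'$.

For $x\in\omega^\omega$, let $g_x$ swap $(x|n,0)$ with $(x|n,x(n)+1)$ for every $n$, and fix all other points. The map $x\mapsto g_x$ is continuous and injective. Put
$$K_1=\{g_x:x\in2^\omega\},\qquad K_2=\{g_x:\forall n\ x(n)\le n\},\qquad K_3=\{g_x:x\in\omega^\omega\}.$$
These are tame sets of involutions, by Lemma 5.

The set $K_1$ is uncountable and uniformly bounded, and $K_2$ is bounded. Considering the images of the points $(t,0)$ and using Lemma 3, we see that $K_2$ is not $\sigma$-uniformly bounded and $K_3$ is not $\sigma$-bounded.

Every sequence in $\omega^\omega$ has a subsequence $(x_k)$ that either converges, or lies in a single $[t]$ with $x_k(|t|)\to\infty$. So every element of $K_3^+$ agrees off a finite set with an element of $K_3\cup\{1\}$. In particular, $K_3$ is nearly bounded.

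Let $N$ be the countable normal subgroup of finitary permutations. Put $G_1=\langle K_1\rangle$, $G_2=\langle K_2\rangle$ and $G_3=N\langle K_3\rangle$. The first two groups are $\sigma$-compact. By passing to convergent subsequences of the factors and using the description of $K_3^+$, we see that the closure in $S$ of each $K_3^r$ lies in $G_3$. Thus $G_3$ is $F_\sigma$. Since $Q'$ and $P'$ are compact and commute with $K_3$, the products $G_2Q'$, $G_3Q'$ and $G_3P'$ are also $F_\sigma$ groups.

By Lemma 1, each $G_i$ is tame. By Theorem A(1) and A(2), each is therefore $\beta$-countable. By Lemmas 1 and 2, $G_2Q'$ and $G_3Q'$ are $\beta$-countable, and $G_3P'$ is $\sigma$-nearly bounded. Theorem A now gives the remaining six positions:

| group | $G_1$ | $G_2$ | $G_3$ | $G_2Q'$ | $G_3Q'$ | $G_3P'$ |
|---|---|---|---|---|---|---|
| position | $(1,Q)$ | $(1,P)$ | $(1,S)$ | $(Q,P)$ | $(Q,S)$ | $(P,S)$ |

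This proves (a). ∎

**Remark.** Neither condition in Theorem A(3) implies the other. The group $P$ satisfies only the first. For the other direction, let $h_x$ send $(x|n,l)$ to $(x|n,x(n)-l)$ whenever $l\le x(n)$, and fix all other points. These involutions generate an analytic group, which is tame by Lemmas 5 and 1, and hence $\beta$-countable. The set $\{t\}\times\omega$ escapes under $\{h_x:x\in[t]\}$ for every $t$. By Lemma 3, the group is not $\sigma$-nearly bounded.

### Part (b)

We separate the groups by counting finite submatrices. Counting subgraphs of sparse graphs is a familiar obstruction in the theory of adjacency labelling; compare [HH]. Logarithms are to base $2$.

**Graphs.** Choose integers $2=m_{-1}<m_0<m_1<\cdots$ and bipartite graphs $\mathcal B_n$ such that:

* $\mathcal B_n$ has $m_n$ vertices on each side;
* $\mathcal B_n$ has no cycle of length at most $2m_{n-1}$;
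* $\mathcal B_n$ has at least $n\,m_{n-1}m_n\log m_n$ edges.

These exist by Erdős's deletion argument. For fixed $L$, keep each edge of the complete bipartite graph on $m+m$ vertices independently with probability $m^{-1+1/L}$. The expected number of edges is $m^{1+1/L}$, and the expected number of cycles of length at most $L$ is at most $Lm$. For some outcome, deleting an edge from each such cycle leaves at least $m^{1+1/L}-Lm$ edges. Take $L=2m_{n-1}$ and $m$ large.

Let $\mathcal H_n$ be the disjoint union of all spanning subgraphs of $\mathcal B_n$. Denote its two sides by $L_n$ and $R_n$, and regard $L_n$ as a finite subset of $\omega$.

**Groups.** Put
$$Z=\prod_nL_n,\qquad C=\bigsqcup_n\Big(\prod_{i<n}L_i\Big)\times R_n,\qquad\Omega=C\times\mathbb Z/3.$$
Call $|t|$ the *level* of $c=(t,v)\in C$. For $A\subseteq\omega$ and $x\in Z$, put $\varepsilon_A(x,c)=1$ if $|t|\in A$, $x$ extends $t$, and $x(|t|)$ is adjacent to $v$ in $\mathcal H_{|t|}$. Otherwise put $\varepsilon_A(x,c)=0$. Define
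$$(c,a)g^A_x=(c,a+\varepsilon_A(x,c)),\qquad K_A=\{g_x^A:x\in Z\},\qquad G_A=\langle K_A\rangle.$$
The set $K_A$ is compact and its elements have order dividing $3$. So $G_A=\bigcup_rK_A^r$ is $\sigma$-compact. It is abelian and uniformly bounded, and it is tame by Lemmas 5 and 1. Hence $G_A\prec Q$.

**If $A\setminus B$ is finite, then $G_A\preccurlyeq G_B$.** Let $\nu\in S$ negate the $\mathbb Z/3$ coordinate at all levels outside $A$, and act trivially at the other levels. Then $(g_x^B\nu g_x^B\nu)^{-1}=g_x^{A\cap B}$. This differs from $g_x^A$ by a finitary permutation, and there are only countably many of those.

**A counting estimate.** Let $M_B(m)$ be the set of $m\times m$ matrices $(\varepsilon_B(x_i,c_j))$ with $x_i\in Z$ and $c_j\in C$, repetitions allowed. Suppose $n\notin B$, and put $m=m_n$ and $d=m_{n-1}$. We claim that
$$\log|M_B(m)|\le14\,dm\log m.\tag{†}$$

For $l\ne n$, a subgraph of $\mathcal H_l$ with $a\le m$ and $b\le m$ vertices on its two sides has at most $d(a+b)$ edges. Indeed, for $l<n$ its degrees are at most $d$, and for $l>n$ it is a forest.

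To specify a matrix, first record a permutation that sorts the $x_i$ lexicographically. Also record, for each $j$, the first $j'$ with $c_{j'}=c_j$. There are at most $m^{2m}$ possibilities. It remains to describe the columns of the distinct $c_j$, with the rows sorted.

For each node $t$ occurring in some $c_j$, let $a_t$ be the number of distinct $c_j$ with first coordinate $t$. Let $b_t$ be the number of values $x_i(|t|)$ among the $x_i$ extending $t$. Then $\sum a_t\le m$. Also $\sum(b_t-1)\le m-1$, because two consecutive sorted branches separate at no more than one node. There are at most $m$ such nodes $t$, so $\sum b_t\le2m$.

Columns at levels outside $B$ are zero. In any other column $(t,v)$, the ones form a union of row intervals $\{i:x_i\text{ extends }t^\frown y\}$, one for each occurring value $y$ adjacent to $v$. The total number of these intervals is at most
$$d\sum_t(a_t+b_t)\le3dm.$$
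Each is specified by its column and its two endpoints. Therefore
$$|M_B(m)|\le m^{2m}(m^3+1)^{3dm}\le m^{14dm},$$
which proves (†).

**If $A\setminus B$ is infinite, then $G_A\not\preccurlyeq G_B$.** Suppose otherwise. Then $K_A$ is covered by countably many compact sets of the form
$$W=f_0K_Bf_1\cdots K_Bf_r\qquad(f_i\in S).$$
By the Baire category theorem, one such $W$ contains $g_x^A$ for all $x\in Z$ extending some node $t_0$ of $Z$. Fix this $W$.

Take $n\in A\setminus B$ with $n\ge|t_0|$, and put $m=m_n$ and $d=m_{n-1}$. Let $D$ be the number of $m\times m$ zero-one matrices that record whether $\alpha_jw_i\ne\alpha_j$, as the $w_i$ range over $W$ and the $\alpha_j$ over $\Omega$.

For a lower bound, extend $t_0$ to $t\in\prod_{i<n}L_i$. Given a spanning subgraph of $\mathcal B_n$, let $y_1,\dots,y_m$ and $v_1,\dots,v_m$ be the vertices of its copy in $\mathcal H_n$. Take $x_i\in Z$ extending $t^\frown y_i$, and put $w_i=g^A_{x_i}$ and $\alpha_j=((t,v_j),0)$. The resulting matrix is the bipartite adjacency matrix of that subgraph. Hence
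$$\log D\ge n\,dm\log m.$$

For an upper bound, write $w_i=f_0g^B_{x_i^1}f_1\cdots g^B_{x_i^r}f_r$. For a point $\alpha$ and a binary string $u$ of length $k<r$, start at $\alpha$, apply $f_0$, add $u(0)$ to the second coordinate, apply $f_1$, and continue in this way, ending with $f_k$. Let $c(\alpha,u)\in C$ be the first coordinate of the resulting point.

Whether $\alpha w_i\neq\alpha$ is a Boolean function of the $R=2^r-1$ bits
$$\varepsilon_B\big(x_i^{|u|+1},c(\alpha,u)\big)\qquad(|u|<r),$$
and this function depends only on $\alpha$ and $f_0,\dots,f_r$. So each matrix counted by $D$ is determined by $R$ members of $M_B(m)$ and $m$ Boolean functions of $R$ variables. By (†),
$$n\,dm\log m\le\log D\le14R\,dm\log m+2^Rm.$$
Since $R$ is fixed, this fails for large $n\in A\setminus B$. The contradiction proves (b). ∎
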